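\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\gr}{\mathrm{gr}}

\title{On a conjecture of Kerner--N\'emethi in codimension two}
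\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the corrected Durfee inequality, conjectured by Kerner and N\'emethi, for every isolated complete intersection singularity of codimension two and dimension $n\geq 3$: the Milnor number exceeds $(n+1)(n+2)!/(2^{n+2}-2)$ times the geometric genus. The constant is optimal. The main tool is a comparison, valid in any codimension, between the pole order filtration on local cohomology and a good filtration with reduced annihilator. We transfer this comparison to positive characteristic, where a Brunn--Minkowski inequality turns it into a bound for the geometric genus.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The geometric genus and the Milnor number}
Let $(X,0)\subset(\C^N,0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\geq2$ and codimension $r=N-n$. We always assume that $0$ is a singular point. The Milnor number $\mu$ is the middle Betti number of a smoothing of $X$. The geometric genus is the length
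\[
p_g=\ell(\omega_X/\pi_*\omega_Y)=\ell(\mathrm{R}^{n-1}\pi_*\cO_Y),
\]
where $\pi:Y\to X$ is a resolution. We write $\mu'$ for the Milnor number of a general hyperplane section through $0$.

Durfee \cite{Durfee} conjectured that $6p_g\leq\mu$ when $n=2$, and the expected analogue in dimension $n$ was $(n+1)!\,p_g\leq\mu$. Kerner and N\'emethi \cite{KN1,KN2} found that these inequalities fail as soon as $r\geq2$. They proposed to replace $(n+1)!$ by
\[
C_{n,r}=\frac{\binom{n+r-1}{n}(n+r)!}{\sum_{j=0}^r(-1)^j\binom rj(r-j)^{n+r}},
\]
which is the limit of $\mu/p_g$ for $r$ homogeneous equations of the same large degree. Thus
\[
C_{n,1}=(n+1)!,\qquad C_{n,2}=\frac{(n+1)\,(n+2)!}{2^{n+2}-2}.
\]

\begin{conjecture}[Kerner--N\'emethi \cite{KN2}]\label{conj}
Every ICIS of dimension $n\geq3$ and codimension $r$ satisfies $C_{n,r}\,p_g\leq\mu$.
\end{conjecture}

Kerner and N\'emethi proved this for homogeneous singularities \cite{KN2}, and treated Newton non-degenerate ones with sufficiently large diagrams in \cite{KN3}. The inequality is false for $n=2$ and $r\geq 2$; see \cite{KoN,Enokizono} for results on surfaces. For hypersurfaces, the weighted homogeneous case is due to Yau and Zhang \cite{YZ}. Recently Du has proposed a proof for all hypersurfaces of higher dimension, which compares a polar intersection number with a count of Frobenius coefficients; we know this work through \cite{GY}, where a stronger inequality for hypersurfaces is obtained.

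We prove Conjecture \ref{conj} in codimension two, the first case in which Durfee's constant has to be corrected. No hypothesis is made on the equations, on the multiplicity or on the size of $\mu$, and every dimension $n\geq3$ is covered.

\begin{theorem}\label{t:main}
Let $(X,0)=\{f_1=f_2=0\}\subset(\C^{n+2},0)$ be an ICIS of dimension $n\geq3$.
\begin{enumerate}
\item We have $C_{n,2}\,p_g<\mu$.
\item If $f_1\in\fm^d$ and $f_2\in\fm^2$, where $\fm$ is the maximal ideal and $2\leq d\leq(n-1)/2$, then
\[
C_{n,2}\,p_g<\mu-\tfrac{d-2}{2}\,\mu'.
\]
\end{enumerate}
\end{theorem}

For instance, a threefold ICIS in $\C^5$ satisfies $16p_g<\mu$. The cone of bidegree $(d,d)$ has $p_g=\binom{2d}5-2\binom d5\sim d^5/4$ and $\mu\sim4d^5$, so $16$ cannot be increased.

\subsection{Pole order and differential order}
The local cohomology module $\cH$ of $X$ has a filtration $P_\bullet$ by pole order. Differentiation acts on $\gr^P\cH$ through the Jacobian module, whose multiplicity is $\mu+\mu'$. An argument that only looks at leading poles therefore leads to $\mu+\mu'$, and the problem is to remove the term $\mu'$. We do so by comparing $P_\bullet$ with a good filtration $F_\bullet$ supplied by a theorem of Kashiwara and Kawai. Write $z_+=\max(z,0)$.

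\begin{theorem}[Theorem \ref{t:compare}]\label{t:intro compare}
Let $X$ be an ICIS of dimension $n\geq3$ and of any codimension. For $0\leq k\leq s$,
\[
N!\,\ell\big(P_k/(P_k\cap F_s)\big)\leq(\mu-\mu')k^N+\mu'(2k-s)_+^N+O(s^{N-1}).
\]
\end{theorem}

In other words, operators of order $k$ save $\mu'$, and operators of order $2k$ save $2\mu'$. In characteristic $p$, the number $p^Np_g$ is bounded by a length that involves the pole orders up to $r(p-1)$, and operators of order up to $(N-1)(p-1)/2$ are available (Section \ref{s:charp}). Theorem \ref{t:intro compare} can be reduced modulo $p$ for the pole orders below $p$. For $r=2$ we carry the saving over to the remaining pole orders in Section \ref{s:BM}. Up to half of it is lost on the way, and Section \ref{s:proof} shows that what is left suffices.

\begin{remark}
We do not prove Conjecture \ref{conj} for $r\geq3$; see Remark \ref{r:final}. Counting Frobenius coefficients in order to bound $p_g$ has a precedent in the work on hypersurfaces quoted above, although we use no result from it. Lemma \ref{l:BM} adapts the radial sum argument of de Fernex's appendix to \cite{KoN}.
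\end{remark}

\section{Local cohomology and Milnor numbers}\label{s:D}

In this section the ground field is $\C$ and the codimension $r$ is arbitrary. Implied constants depend on the singularity and on the chosen filtrations, but not on the indices $k$ and $s$. An error term $O(s^m)$ is read as $O(1)$ when $s=0$.

\subsection{The pole order filtration}
Let $\cO=\C\{x_1,\dots,x_N\}$, let $\cD$ be its ring of differential operators, and let $I=(f_1,\dots,f_r)$ be the ideal of $X$. The module $\cH=H^r_I(\cO)$ is generated over $\cO$ by the classes
\[
\delta_\nu=(-1)^{|\nu|}\nu!\,\big[f_1^{-\nu_1-1}\cdots f_r^{-\nu_r-1}\big],\qquad\nu\in\mathbb{N}^r.
\]
If $e_1,\dots,e_r$ is the standard basis, then
\begin{equation}\label{e:rules}
\partial_i\delta_\nu=\sum_a(\partial_if_a)\,\delta_{\nu+e_a},\qquad f_a\delta_\nu=-\nu_a\delta_{\nu-e_a}.
\end{equation}
In terms of the Cayley trick, $\delta_\nu$ is the twisted de Rham class of $y^\nu\,\mathrm{d}y$ for the potential $\sum y_af_a$. Let $P_k\subset\cH$ be the submodule killed by $I^{k+1}$. It is generated by the $\delta_\nu$ with $|\nu|\leq k$, and $\delta_\nu\mapsto y^\nu$ identifies $\gr^P\cH$ with
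\[
S=\bigoplus_kS_k=\cO_X[y_1,\dots,y_r].
\]
The image of an element of $P_k$ in $S_k$ is called its \emph{symbol}. On symbols, $\partial_i$ is multiplication by $\sum_ay_a\partial_if_a$. These $N$ elements generate the Jacobian module $M\subset S_1$, and we write $M^k\subset S_k$ for its powers.

We use two standard facts. First, $N-1$ general combinations of the generators of $M$ generate a reduction of $M$. The Buchsbaum--Rim multiplicity of $M$ is the colength of their ideal of maximal minors \cite{BR}, which equals $\mu+\mu'$ by the L\^e--Greuel formula (see \cite{Gaffney,Looijenga}). Hence $M^k$ has $O(k^{N-2})$ generators and
\begin{equation}\label{e:BR}
\ell(S_k/M^k)=(\mu+\mu')\frac{k^{N-1}}{(N-1)!}+O(k^{N-2}).
\end{equation}
Second, $\cH$ is regular holonomic, with characteristic cycle
\begin{equation}\label{e:CC}
[T^*_X\C^N]+\mu'\,[T_0^*\C^N].
\end{equation}
Indeed, its solution complex is a shift of $\C_X$, so the multiplicity of $T_0^*\C^N$ is the rank of the vanishing cohomology of a general linear form on $X$ \cite{KS}. The nearby fiber of that form is a Milnor fiber of the hyperplane section.

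\begin{defn}
A good filtration $F_\bullet$ of the $\cD$-module $\cH$ is \emph{admissible} if $F_{-1}=0$, $F_s\subset P_s$ for all $s$, and $P_0/F_0$ has finite length. We let $\sigma_s\subset S_s$ be the module of symbols of $F_s$, and we put $T_s=(F_s\cap P_{s-1})/F_{s-1}$.
\end{defn}

\begin{lemma}\label{l:admissible}
Let $F_\bullet$ be admissible and fix $c\gg0$. The colengths of $\sigma_s$ and of $\fm^cM^s$ in $S_s$ are both given by \eqref{e:BR}. Moreover
\[
\ell(T_s)=\mu'\frac{s^{N-1}}{(N-1)!}+O(s^{N-2}),\qquad \ell(P_s/F_s)=\mu\,\frac{s^N}{N!}+O(s^{N-1}).
\]
\end{lemma}

\begin{proof}
Take $c$ so large that $\fm^c\delta_0\subset F_0$, $\fm^cS_1\subset M$, and $\gr^F\cH$ is generated in degrees at most $c$. For $s\geq c$, both $\sigma_s$ and $M^s$ lie between $\fm^cM^s$ and $S_cM^{s-c}$. The quotient of the last two modules has $O(s^{N-2})$ generators and is killed by $\fm^{c^2+c}$. This proves the first claim, and shows that each $P_s/F_s$ has finite length.

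The sum $T=\bigoplus T_s$ is the kernel of $\gr^F\cH\to S$. It is finitely generated over $\gr\,\cD=\cO[\xi_1,\dots,\xi_N]$ and its graded pieces have finite length, so it is killed by a power of $\fm$. The module $S$ is killed by the ideal of the conormal variety $T_X^*\C^N$. By \eqref{e:CC}, the multiplicity of $T$ along $T_0^*\C^N$ is therefore $\mu'$, which gives $\ell(T_s)$. Finally, sum the identities
\[
\ell(P_s/F_s)-\ell(P_{s-1}/F_{s-1})=\ell(S_s/\sigma_s)-\ell(T_s).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:KK}
There is an admissible filtration for which the submodule
\[
Z_s=\{u\in F_s\cap P_{s-1}\mid\fm u\subset F_{s-1}\}
\]
has colength $O(s^{N-2})$ in $F_s\cap P_{s-1}$.
\end{lemma}

\begin{proof}
By \cite[Corollary 5.1.11]{KK}, a regular holonomic module has a good filtration whose associated graded module is killed by every function vanishing on the characteristic variety. Take such a filtration of $\cH$, indexed so that $F_{-1}=0\neq F_0$. Then $IF_s\subset F_{s-1}$, so $F_s\subset P_s$.

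Write $F_0=J\delta_0$ with $0\neq J\subset\cO_X$. A vector field that is tangent to $X$ and vanishes at $0$ has principal symbol zero on \eqref{e:CC}. It therefore preserves $F_0$. It also preserves $\cO_X\delta_0$, hence it preserves $J$. These vector fields span the tangent spaces of $X\setminus\{0\}$, and $X$ is irreducible because $n\geq 2$. So $J$ has finite colength and $F_\bullet$ is admissible.

At the generic point of $T_0^*\C^N$, the ideal of the characteristic variety is generated by $\fm$. Hence $\fm T$ is supported on a proper subset of $T_0^*\C^N$, and $\ell(\fm T_s)=O(s^{N-2})$. The module $Z_s/F_{s-1}$ is the kernel of $(x_1,\dots,x_N):T_s\to(\fm T_s)^{\oplus N}$.
\end{proof}

\subsection{Statement of Theorem \ref{t:compare} and discussion}
Fix a filtration as in Lemma \ref{l:KK}, and define
\[
\Psi(k,s)=\ell\big(P_k/(P_k\cap F_s)\big),\qquad0\leq k\leq s.
\]
Since $X$ is singular, we can choose the equations so that $f_1\in\fm^d$ for some $d\geq2$.

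\begin{theorem}\label{t:compare}
If $n\geq3$ and $f_1\in\fm^d$ with $d\geq2$, then
\[
N!\,\Psi(k,s)\leq\big(\mu-(d-1)\mu'\big)k^N+(d-1)\mu'\Big(\frac{dk-s}{d-1}\Big)_+^N+O(s^{N-1}).
\]
\end{theorem}

This upper bound comes from the following lower bound, applied to a hyperplane section.

\begin{lemma}\label{l:lower}
If $n\geq2$ and $f_1\in\fm^d$ with $d\geq2$, then
\[
N!\,\Psi(k,s)\geq\mu\Big(\frac{dk-s}{d-1}\Big)_+^N-O(s^{N-1}).
\]
\end{lemma}

\begin{proof}
Suppose that $k\geq1$ and $s\geq k+d$. Apply Lemma \ref{l:KK} successively to $u\in P_k\cap F_s$ and to its products with the monomials of degree less than $d$. We find that $\fm^du\subset F_{s-d}$ for all $u$ in a subspace of codimension $O(s^{N-2})$. By \eqref{e:rules}, the map $f_1:P_k\to P_{k-1}$ is surjective. Therefore
\[
\Psi(k,s)\geq\Psi(k-1,s-d)-O(s^{N-2}).
\]
We may assume $s\leq dk$. Iterating, we reach a pair $(k',s')$ with $0\leq s'-k'<d$ and $k'\geq(dk-s)/(d-1)$, at a total cost of $O(s^{N-1})$. The difference $\Psi(k',k')-\Psi(k',s')$ is at most the sum of fewer than $d$ of the lengths $\ell(T_j)$. Now use Lemma \ref{l:admissible}.
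\end{proof}

\begin{example}
For an ordinary double point we have $\mu=\mu'=1$ and $d=2$. The two bounds coincide, and $N!\,\Psi(k,s)=(2k-s)_+^N+O(s^{N-1})$.
\end{example}

\subsection{Proof of Theorem \ref{t:compare}}
Let $x$ be a general linear form and let $X'=X\cap\{x=0\}\subset\C^{N-1}$. Objects attached to $X'$ carry a prime. In particular, $F'_\bullet$ is a filtration of $\cH'$ as in Lemma \ref{l:KK}. Since $x$ is a nonzerodivisor on $\cO_X$, we have $\cH'=\cH/x\cH$ and $P_k'=P_k/xP_k$.

Let $\overline F_s\subset P_s'$ be the image of $F_s$. This is an exhaustive filtration compatible with $\cD'$. So for $c\gg0$ it contains the admissible filtration
\[
G_s=F'_{s-c}+\cD'_{\leq s}\,\overline F_0.
\]
Put $Q_s=P_s/F_s$, and denote by $Q_s[x]$ the kernel of $x$ on $Q_s$. It contains $Z_{s+1}/F_s$. On a module of finite length, the kernel and the cokernel of $x$ have equal length, so
\[
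\ell(Z_{s+1}/F_s)\leq\ell(Q_s[x])=\ell(P_s'/\overline F_s)\leq\ell(P_s'/G_s).
\]
Both ends are equal to $\mu's^{N-1}/(N-1)!+O(s^{N-2})$. For the left end this follows from Lemmas \ref{l:admissible} and \ref{l:KK}, and for the right end from Lemma \ref{l:admissible} applied to $X'$. We conclude that
\begin{equation}\label{e:squeeze}
\ell\big(Q_s[x]\big/(Z_{s+1}/F_s)\big)=O(s^{N-2}),\qquad\ell(\overline F_s/G_s)=O(s^{N-2}).
\end{equation}

For $k\leq s$, let $Q_{k,s}\subset Q_s$ be the image of $P_k$, and regard $T_{s+1}$ as a submodule of $Q_s$. By the first estimate in \eqref{e:squeeze},
\[
\Psi(k,s)-\Psi(k,s+1)=\ell(Q_{k,s}\cap T_{s+1})\geq\ell(Q_{k,s}[x])-O(s^{N-2}).
\]
The cokernel of $x$ on $Q_{k,s}$ surjects onto $P_k'/(P_k'\cap\overline F_s)$. As $G_\bullet$ is good, $G_s\subset F'_{s+c'}$ for some fixed $c'\geq0$. The second estimate in \eqref{e:squeeze} now gives $\ell(Q_{k,s}[x])\geq\Psi'(k,s+c')-O(s^{N-2})$. Lemma \ref{l:lower} applies to $X'$, and so
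\[
\Psi(k,s)-\Psi(k,s+1)\geq\frac{\mu'}{(N-1)!}\Big(\frac{dk-s}{d-1}\Big)_+^{N-1}-O(s^{N-2}).
\]
Sum these inequalities, starting from $N!\,\Psi(k,k)=\mu k^N+O(k^{N-1})$. \qed

\section{Reduction to positive characteristic}\label{s:charp}

Here we relate $\Psi$ to the geometric genus. The codimension is still arbitrary, and $n\geq2$.

\subsection{Choice of a reduction}\label{s:spread}
By finite determinacy, we may take the $f_a$ to be polynomials. Submodules of finite colength in $P_k$ or $S_k$ are the same for the analytic and the algebraic local ring, and from now on we use the latter.

Fix a resolution $\pi:Y\to X$ which is an isomorphism away from $0$ and makes $\fm\cO_Y$ invertible. Let $v_i$ be the valuations of the exceptional divisors. Let $\omega$ be the residue of $\mathrm{d}x_1\wedge\dots\wedge\mathrm{d}x_N/(f_1\cdots f_r)$, which generates $\omega_X$, and put $a_i=v_i(\pi^*\omega)+1$. Choose coordinates with $v_i(x_1)=v_i(\fm)$ for all $i$. Fix $c$ as in the proof of Lemma \ref{l:admissible}, with $c+a_i>0$ for all $i$.

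These data are defined over a finitely generated ring $A\subset\C$. After inverting an element of $A$, every geometric fiber is an ICIS with a resolution, and the following are the same as over $\C$: the numbers $a_i$, $v_i(x_1)$, $v_i(\fm)$ and $\ell(\omega_X/\pi_*\omega_Y)$, the inclusion $\fm^cS_1\subset M$, and all the lengths $\ell(S_k/\fm^cM^k)$. For the last point, apply generic freeness in the form \cite[Lemma 8.1]{HR} to the quotient of $S$ by $\bigoplus_k\fm^cM^k$, which is a finitely generated module over the subalgebra $\bigoplus_kM^k$.

For every large prime $p$, choose a maximal ideal of $A$ containing $p$ and a valuation ring $V$ of $\C$ centered at it. The residue field $\kappa$ of $V$ is algebraically closed of characteristic $p$. We keep the notation $\cO,I,\cH,P_k,S,M$ for the objects over $\kappa$. All implied constants below are independent of $p$ and $V$.

\subsection{Frobenius coefficients}
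For $j\in\mathbb{Z}$, define ideals of finite colength
\[
\fb_j=\{g\in\cO\mid v_i(g|_X)+a_i>j\,v_i(\fm)\text{ for all }i\}.
\]
They satisfy $\fm\fb_j\subset\fb_{j+1}\subset\fb_j$ and $(\fb_{j+1}:x_1)=\fb_j$, and $\ell(\cO/\fb_0)=p_g$. Each $G\in\cO$ has a unique expansion
\[
G=\sum_{\alpha\in\{0,\dots,p-1\}^N}x_1^{p-1-\alpha_1}\cdots x_N^{p-1-\alpha_N}\,G_\alpha^p.
\]
For $s\in\mathbb{Z}$ we set
\[
\fB_s=\{G\in\cO\mid G_\alpha\in\fb_{\lfloor(|\alpha|-s)/p\rfloor}\text{ for all }\alpha\},\qquad t=\tfrac12(N-1)(p-1).
\]

\begin{proposition}\label{p:B}
The $\fB_s$ form an increasing sequence of ideals containing $I^{[p]}=(f_1^p,\dots,f_r^p)$, and:
\begin{enumerate}
\item $\partial_i\fB_s\subset\fB_{s+1}$ and $(\fB_s:x_1)=\fB_{s+1}$;
\item $\fm^c(f_1\cdots f_r)^{p-1}\subset\fB_0$;
\item $\ell(\cO/\fB_t)\geq p^Np_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\fB_s$ are increasing $\cO^p$-modules, and they contain $I^{[p]}$ because $I\subset\fb_j$. We have $(x_iG)_\alpha=G_{\alpha+e_i}$ if $\alpha_i<p-1$, and $(x_iG)_\alpha=x_iG_{\alpha-(p-1)e_i}$ if $\alpha_i=p-1$. By the properties of the $\fb_j$, this gives $x_i\fB_{s+1}\subset\fB_s$ and $(\fB_s:x_1)=\fB_{s+1}$. In particular $\fB_s$ is an ideal. The coefficient $(\partial_iG)_\alpha$ is zero if $\alpha_i=0$, and is an integer multiple of $G_{\alpha-e_i}$ otherwise. This proves (1).

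Let $G=g\,(f_1\cdots f_r)^{p-1}$ with $g\in\fm^c$. The Cartier operator $\mathrm{C}$ on top forms (see \cite[\S1.3]{BK}) commutes with residues, so $\mathrm{C}(x^\alpha g\,\omega)=G_\alpha\,\omega$ on $X$. In local coordinates on $Y$ one sees that $v_i(\mathrm{C}\eta)+1\geq(v_i(\eta)+1)/p$ for every rational top form $\eta$. Hence
\[
v_i(G_\alpha)+a_i\geq\frac{|\alpha|\,v_i(\fm)+v_i(g)+a_i}{p}>\Big\lfloor\frac{|\alpha|}{p}\Big\rfloor v_i(\fm),
\]
which is (2).

The function $h(j)=\ell(\cO/\fb_j)$ is convex on $\mathbb{Z}$, because $h(j+1)-h(j)=\ell(\cO/(\fb_{j+1},x_1))$ is nondecreasing. We have
\[
\ell(\cO/\fB_t)=\sum_\alpha h\big(\lfloor(|\alpha|-t)/p\rfloor\big).
\]
The mean of $|\alpha|-t$ is $(p-1)/2$. Its remainder modulo $p$ is equidistributed, so it has the same mean. Thus the argument of $h$ has mean zero, and Jensen's inequality gives (3).
\end{proof}

\subsection{Comparison with characteristic zero}
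The map $G\mapsto[G/(f_1\cdots f_r)^p]$ embeds $\cO/I^{[p]}$ in $\cH$ and commutes with the $\partial_i$. Its image $\overline\cH$ is generated by the $\delta_\nu$ with all $\nu_a<p$, and the other $\delta_\nu$ vanish. Let $\overline P_j\subset\overline\cH$ be generated by the $\delta_\nu$ with $|\nu|\leq j$. Then $\overline P_j=P_j$ for $j<p$, and the associated graded module is
\[
\overline S=S/(y_1^p,\dots,y_r^p).
\]
Let $B_s\subset\overline\cH$ be the image of $\fB_s$.

\begin{proposition}\label{p:transfer}
For $0\leq k<p$ and $k\leq s\leq t$, we have
\[
\ell\big(P_k/(P_k\cap B_s)\big)\leq\Psi(k,s)+O(p^{N-1}).
\]
\end{proposition}

\begin{proof}
The generators $\delta_\nu$ define a model $P_{k,V}$ of $P_k$ over $V$. For a submodule $U$ of finite colength in the complex module $P_k$, let $U_\kappa$ be the reduction of $U\cap P_{k,V}$. The $V$-module $P_{k,V}/(U\cap P_{k,V})$ is finitely generated and torsion free, hence free. So $U$ and $U_\kappa$ have the same colength. Put
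\[
U_{k,s}=(P_k\cap F_s)_\kappa,\qquad\varepsilon(k,s)=\ell\big(U_{k,s}/(U_{k,s}\cap B_s)\big).
\]
It suffices to show that $\varepsilon(k,s)=O(p^{N-1})$. We have $\varepsilon(0,0)=O(1)$ by Proposition \ref{p:B}(2). We will prove that
\begin{equation}\label{e:steps}
\varepsilon(k,s+1)\leq\varepsilon(k,s)+O(p^{N-2}),\qquad\varepsilon(k,k)\leq\varepsilon(k-1,k)+O(p^{N-2}).
\end{equation}
Every pair in our range is reached from $(0,0)$ in $O(p)$ such steps.

Let $Z=(P_k\cap Z_{s+1})_\kappa$. By Lemma \ref{l:KK}, it has colength $O(p^{N-2})$ in $U_{k,s+1}$, and $x_1Z\subset U_{k,s}$. By Proposition \ref{p:B}(1), the kernel of $x_1:Z\to U_{k,s}/(U_{k,s}\cap B_s)$ lies in $B_{s+1}$. This gives the first inequality in \eqref{e:steps}.

Let $W$ be generated by the derivatives of order at most $k$ of the elements of $\fm^c\delta_0$. Then $W\subset U_{k,k}\cap B_k$, and the symbols of $W$ form $\fm^cM^k$. By Lemma \ref{l:admissible},
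\[
\ell\big(P_k/(W+U_{k-1,k})\big)\leq\Psi(k-1,k)+\ell(S_k/\fm^cM^k)=\Psi(k,k)+O(p^{N-2}).
\]
So $W+U_{k-1,k}$ has colength $O(p^{N-2})$ in $U_{k,k}$, which gives the second inequality.
\end{proof}

\begin{remark}\label{r:hypersurface}
If $r=1$, then $\overline\cH=P_{p-1}$ and $t\geq p-1$. Propositions \ref{p:B} and \ref{p:transfer} give $p^Np_g\leq\Psi(p-1,p-1)+O(p^{N-1})$. By Lemma \ref{l:admissible}, this recovers the hypersurface inequality $(n+1)!\,p_g\leq\mu$.
\end{remark}

Let $\Gamma_j^s\subset\overline S_j$ be the module of symbols of $B_s\cap\overline P_j$. The following statement collects what is needed later.

\begin{corollary}\label{c:summary}
Suppose that $n\geq3$ and $f_1\in\fm^d$ with $d\geq2$.
\begin{enumerate}
\item In $\overline S$ we have $M^a\Gamma_j^s\subset\Gamma_{j+a}^{s+a}$, and $\fm^cM^j\subset\Gamma_j^s$ for $j\leq s$.
\item $p^Np_g\leq\sum_j\ell(\overline S_j/\Gamma_j^t)$.
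\item For $0\leq k<p$ and $k\leq s\leq t$,
\[
N!\sum_{j\leq k}\ell(S_j/\Gamma_j^s)\leq(\mu+\mu')k^N-\mu'E_d(k,s)+O(p^{N-1}),
\]
where $E_d(k,s)=d\,k^N-(d-1)\big(\frac{dk-s}{d-1}\big)_+^N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Proposition \ref{p:B} and \eqref{e:rules}. Part (3) combines Proposition \ref{p:transfer} with Theorem \ref{t:compare}.
\end{proof}

\section{Truncated symmetric powers}\label{s:BM}

From now on $r=2$ and $f_1,f_2\in\fm^2$. We show that a saving in a degree $i<p$ persists after multiplication by $M^a$. The rank of $\overline S_j$ is
\[
L_j=\min(j+1,\,2p-1-j),\qquad0\leq j\leq2p-2.
\]
Put $\vartheta=(\mu+\mu')/(n+1)!$, so that $\ell(S_j/M^j)\sim\vartheta j^{n+1}$ by \eqref{e:BR}.

\begin{lemma}\label{l:BM}
In any characteristic, let $\fq\subset\cO_X$ be a parameter ideal and let $\fc\subset\cO_X$ have finite colength. For $b\geq0$,
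\[
\ell(\cO_X/\fq^b\fc)^{1/n}\leq\ell(\cO_X/\fc)^{1/n}+(b+n)\big(\ell(\cO_X/\fq)/n!\big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Write $\fq=(z_1,\dots,z_n)$. As $\cO_X$ is Cohen--Macaulay, its completion is free of rank $m=\ell(\cO_X/\fq)$ over the power series ring in the $z_i$. For a local monomial order, the initial module of $\fc$ is a sum $\fc_1\oplus\dots\oplus\fc_m$ of monomial ideals with the same total colength. The initial module of $\fq^b\fc$ contains $\bigoplus(z)^b\fc_i$.

Let $R_i\subset\mathbb{R}_{\geq0}^n$ be the union of the translated orthants $\alpha+\mathbb{R}^n_{\geq0}$ with $z^\alpha\in\fc_i$. For $u$ in the simplex $\{u\geq0,\ |u|=1\}$, let $\rho_i(u)$ be the least $\rho\geq0$ with $\rho u\in R_i$. The colength of $\fc_i$ is the volume of the complement of $R_i$, which is $1/n!$ times the mean of $\rho_i^n$ over the simplex. The region of $(z)^b\fc_i$ contains $R_i+\{u\geq0,\ |u|\geq b+n\}$, so its radial function is at most $\rho_i+b+n$. Apply Minkowski's inequality in $L^n$ on $m$ copies of the simplex.
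\end{proof}

For a submodule $\Gamma\subset S_i$ and $0\leq u\leq i$, let $\fc_u(\Gamma)$ be the ideal formed by the coefficients of $y_1^uy_2^{i-u}$ in those elements of $\Gamma$ whose degree in $y_1$ is at most $u$. Then
\[
\ell(S_i/\Gamma)=\sum_u\ell(\cO_X/\fc_u(\Gamma)),
\]
and the same holds in $\overline S_i$, with $u$ restricted to the monomials that survive. For $\nu\in\mathbb{N}^2$, put $\fa_\nu=\fc_{\nu_1}(M^{|\nu|})$. These ideals satisfy
\[
\fa_\nu\fa_{\nu'}\subset\fa_{\nu+\nu'},\qquad\fm^{c|\nu|}\subset\fa_\nu\subset\fm^{|\nu|}.
\]
Over $\C$, for rational $z\in[0,1]$, define $\varphi(z)\geq0$ by
\begin{equation}\label{e:phi}
\varphi(z)^n=\lim_k\frac{e(\fa_{(kz,k-kz)})}{n!\,k^n}=\lim_k\frac{\ell(\cO_X/\fa_{(kz,k-kz)})}{k^n}.
\end{equation}
Here $e$ is the Hilbert--Samuel multiplicity and $k$ runs over the multiples of the denominator of $z$. The two limits exist and agree for every graded family of $\fm$-primary ideals of $\cO_X$, by the ``volume equals multiplicity'' theorem \cite{Cutkosky}.

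\begin{lemma}\label{l:phi}
The function $\varphi$ extends to a bounded continuous convex function on $(0,1)$, and $\int_0^1\varphi^n\leq\vartheta$.
\end{lemma}

\begin{proof}
Boundedness follows from $\fm^{c|\nu|}\subset\fa_\nu$. Convexity on rational points follows from the inequality $e(\fa\fa')^{1/n}\leq e(\fa)^{1/n}+e(\fa')^{1/n}$ of Teissier, Rees and Sharp \cite{RS}. This gives the extension.

Fix $z\in(0,1)$, and let $\nu(k)$ have degree $k$ and first coordinate $\lfloor(k+1)z\rfloor$. Let $\eta>0$, and take a rational $z'$ sufficiently close to $z$. For large $k$, there is a lattice vector $\nu'$ proportional to $(z',1-z')$ with $\nu'\geq\nu(k)$ and $|\nu'|\leq(1+\eta)k$. Then $\fa_{\nu'}\supset\fm^{c(|\nu'|-k)}\fa_{\nu(k)}$. Lemma \ref{l:BM}, with a fixed parameter ideal inside $\fm^c$, gives
\[
\ell(\cO_X/\fa_{\nu'})^{1/n}\leq\ell(\cO_X/\fa_{\nu(k)})^{1/n}+O(\eta k+1).
\]
By \eqref{e:phi} and continuity, $\liminf_k\ell(\cO_X/\fa_{\nu(k)})/k^n\geq\varphi(z)^n$. The integral of $\ell(\cO_X/\fa_{\nu(k)})$ over $z$ is $\ell(S_k/M^k)/(k+1)$, so Fatou's lemma completes the proof.
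\end{proof}

\begin{proposition}\label{p:propagate}
Given $\epsilon>0$, one can enlarge the ring $A$ so that the following holds for all large $p$. Let $0\leq i,a<p$, and let $\Gamma\subset S_i$ be a submodule containing $\fm^cM^i$. Then
\[
\left(\frac{\ell(\overline S_{i+a}/M^a\Gamma)}{L_{i+a}}\right)^{1/n}\leq\left(\frac{\ell(S_i/\Gamma)}{L_i}\right)^{1/n}+a\,\vartheta^{1/n}+\epsilon p.
\]
\end{proposition}

\begin{proof}
We may assume $a\geq1$. Put $j=i+a$ and $u_0=(j-p+1)_+$. For $\theta\in[0,1)$, set
\[
u=\lfloor L_i\theta\rfloor,\qquad u'=u_0+\lfloor L_j\theta\rfloor.
\]
As $\theta$ varies, $u$ and $u'$ run uniformly over the exponents of $y_1$ in $S_i$ and in $\overline S_j$. We have $0\leq u_0\leq a$ and $L_j-L_i=a-2u_0$. So $u'-u$ lies between $u_0$ and $a-u_0$, and $\nu=(u'-u,\,a-u'+u)$ belongs to $\mathbb{N}^2$. Its coordinates differ by at most one from those of $a(z,1-z)$, where
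\[
z=z(\theta)=\tfrac12+\big(1-\tfrac{2u_0}{a}\big)\big(\theta-\tfrac12\big).
\]
Leading coefficients multiply, and the monomial $y_1^{u'}y_2^{j-u'}$ is nonzero in $\overline S$. Therefore
\begin{equation}\label{e:coupling}
\frac{\ell(\overline S_j/M^a\Gamma)}{L_j}\leq\int_0^1\ell\big(\cO_X/\fa_\nu\,\fc_u(\Gamma)\big)\,\mathrm{d}\theta,
\end{equation}
where $\fa_\nu$ is now formed over $\kappa$.

We bound the integrand using finitely many elements from characteristic zero. Fix a small $\eta>0$. By \eqref{e:phi} and compactness, there is a finite set of nonzero vectors $\beta\in\mathbb{N}^2$ such that for each $z\in[\eta,1-\eta]$ one of them satisfies, over $\C$,
\[
\big|\beta_1/|\beta|-z\big|\leq\eta^2,\qquad\big(e(\fa_\beta)/n!\big)^{1/n}\leq|\beta|\,(\varphi(z)+\eta).
\]
For each $\beta$, choose a parameter ideal $\fq_\beta$ that is a reduction of $\fa_\beta$. Its colength is $e(\fa_\beta)$. Fix also a parameter ideal $\fq\subset\fm^c$, independent of $\eta$. Enlarge $A$ so that the colengths of these ideals and the inclusions $\fq_\beta\subset\fa_\beta$ and $\fq\subset\fm^c$ persist over $\kappa$.

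If $\theta\in[\eta,1-\eta]$, then $z(\theta)$ lies in the same interval. For the corresponding $\beta$ we have $(1-\eta)\beta/|\beta|\leq(z,1-z)$ in both coordinates. Hence $\nu=b\beta+\rho$ with $b\in\mathbb{N}$, $\rho\in\mathbb{N}^2$ and $|\rho|\leq\eta a+O_\eta(1)$. Thus $\fa_\nu\supset\fq_\beta^b\,\fq^{|\rho|}$, and two applications of Lemma \ref{l:BM} give
\[
\ell\big(\cO_X/\fa_\nu\fc_u(\Gamma)\big)^{1/n}\leq\ell\big(\cO_X/\fc_u(\Gamma)\big)^{1/n}+a\,\varphi(z(\theta))+O(\eta p)+O_\eta(1).
\]
For the remaining $\theta$, the inclusion $\fa_\nu\supset\fq^a$ gives the same bound with error $O(p)$.

The mean of the convex function $\varphi^n$ over an interval centered at $\frac12$ increases with the interval. So $\int_0^1\varphi(z(\theta))^n\,\mathrm{d}\theta\leq\vartheta$ by Lemma \ref{l:phi}. Minkowski's inequality, applied to \eqref{e:coupling}, now gives the statement with error $O(\eta^{1/n}p)+O_\eta(1)$. Take $\eta$ small and then $p$ large.
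\end{proof}

\section{A proof of the conjecture in codimension two}\label{s:proof}

We now prove Theorem \ref{t:main}. If $I\not\subset\fm^2$, then $X$ is isomorphic to a hypersurface, and part (1) follows from Remark \ref{r:hypersurface}, since $C_{n,2}<(n+1)!$ and $\mu>0$. So we assume that $f_1\in\fm^d$ and $f_2\in\fm^2$ with $d\geq2$. In particular $\mu'>0$. Put
\[
\tau=\frac{n+1}{2},\qquad K=\frac{2^{n+2}-2}{n+1}=\frac{N!}{C_{n,2}},\qquad w(z)=\min(z,2-z)\,z^{n-1}\quad(0\leq z\leq2).
\]
The results so far reduce the theorem to a statement about functions of one variable.

\begin{proposition}\label{p:limit}
There is a measurable function $D\geq0$ on $(0,2]$, with $z^{n-1}D(z)$ bounded, such that
\begin{equation}\label{e:total}
N!\,p_g\leq K(\mu+\mu')-\int_0^2wD
\end{equation}
and, for all $a,k\in[0,1]$,
\begin{equation}\label{e:windows}
\int_a^{a+k}(z-a)^nD(z)\,\mathrm{d}z\geq\mu'E_d(k,\tau-a).
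\end{equation}
\end{proposition}

\begin{proof}
Choose a sequence of reductions with $p\to\infty$ along which Proposition \ref{p:propagate} holds with $\epsilon\to0$. Since $n\geq3$, we have $t\geq2p-2$. For $j\leq\min(s,2p-2)$, define
\[
g_j^s=\vartheta j^n-\ell(\overline S_j/\Gamma_j^s)/L_j.
\]
For $j=i+a$ with $i\geq1$ and $b\geq0$, convexity of the $n$th power gives
\[
(b+a\vartheta^{1/n})^n\leq j^{n-1}\big(b^n/i^{n-1}+a\vartheta\big).
\]
Hence Corollary \ref{c:summary}(1) and Proposition \ref{p:propagate} yield, uniformly for $1\leq i<p$ and $0\leq a<p$,
\begin{equation}\label{e:monotone}
\Big(\frac{i}{i+a}\Big)^{n-1}g^t_{i+a}\geq g_i^{t-a}-o(p^n).
\end{equation}
By Lemma \ref{l:admissible} and the inclusion $\fm^cM^i\subset\Gamma_i^{t-a}$, we have $g_i^{t-a}\geq-O(p^{n-1})$. Taking $i=\min(j,p-1)$, we deduce that $-o(p^n)\leq g_j^t\leq\vartheta j^n$ for all $j$.

The step functions $z\mapsto N!\,p^{-n}g^t_{\lfloor pz\rfloor}$, extended by zero to $[0,2]$, are thus uniformly bounded. A subsequence converges in the weak-$*$ topology of $L^\infty$ to a nonnegative function, which we write as $z^{n-1}D(z)$. Corollary \ref{c:summary}(2) reads $p^Np_g\leq\sum_jL_j(\vartheta j^n-g_j^t)$. Its limit is \eqref{e:total}, because
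\[
N!\,\vartheta\int_0^2\min(z,2-z)\,z^n\,\mathrm{d}z=K(\mu+\mu').
\]
For integers $0\leq a,k<p$, Corollary \ref{c:summary}(3) reads
\[
N!\sum_{i\leq k}(i+1)\,g_i^{t-a}\geq\mu'E_d(k,t-a)-O(p^{N-1}).
\]
Insert \eqref{e:monotone}, divide by $p^N$, and let $a/p$ and $k/p$ converge. Since $t/p\to\tau$, this gives \eqref{e:windows}.
\end{proof}

It remains to bound $w$ from below by a positive combination of the kernels in \eqref{e:windows}. For a function $\lambda\geq0$ on $[0,1]$, put
\[
w_\lambda(z)=\int_{\max(0,z-1)}^{\min(1,z)}\lambda(a)\,(z-a)^n\,\mathrm{d}a.
\]
Integrating the case $k=1$ of \eqref{e:windows} against $\lambda$ gives
\begin{equation}\label{e:mixture}
\int_0^2w_\lambda D\geq\mu'\int_0^1\lambda(a)\,E_d(1,\tau-a)\,\mathrm{d}a.
\end{equation}

\begin{lemma}\label{l:lambda}
Let $\lambda(a)=(1+a)^{n-2}\big(2+na(1-a)\big)$ and $\gamma_n=\int_0^1\lambda(a)(1-a)^n\,\mathrm{d}a$. Then $\int_0^1\lambda=K/2$ and $\gamma_n<1$. Moreover $w_\lambda\leq w$ on $[1,2]$, and $w_\lambda\leq\gamma_nw$ on $[0,1]$.
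\end{lemma}

\begin{proof}
On $[1,2]$ we have $w(z)=(2-z)z^{n-1}$, and $\lambda(a)=(nw-w')(1+a)$. Therefore
\[
\int_0^1\lambda=1+n\int_1^2w=\frac{2^{n+1}-1}{n+1}=\frac K2.
\]
For $z\in[1,2]$, the inequality $z-a\leq e^{z-a-1}$ gives
\[
w_\lambda(z)\leq\int_z^2(nw-w')(\zeta)\,e^{-n(\zeta-z)}\,\mathrm{d}\zeta=w(z).
\]
This is strict at $z=1$, so $\gamma_n=w_\lambda(1)<1$. For $0\leq a\leq z\leq1$ we have $z-a\leq z(1-a)$, and hence $w_\lambda(z)\leq\gamma_nz^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:total}, it is enough to show that
\begin{equation}\label{e:goal}
\int_0^2wD>\tfrac d2K\mu'
\end{equation}
in the following cases: $n\geq2d+1$, and $d=2$ with $n=3$ or $4$.

\medskip
\noindent\textit{Case 1: $n\geq2d+1$.} Here $\tau-a\geq d$, so $E_d(1,\tau-a)=d$ for all $a\in[0,1]$. Take $\lambda$ as in Lemma \ref{l:lambda}. By \eqref{e:mixture}, and by \eqref{e:windows} with $a=0$ and $k=1$,
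\[
\int_0^2wD\geq\int_0^2w_\lambda D+(1-\gamma_n)\int_0^1z^nD\geq\Big(\frac K2+1-\gamma_n\Big)d\,\mu'.
\]
This proves \eqref{e:goal}. It gives part (2), and part (1) for $n\geq5$.

\medskip
\noindent\textit{Case 2: $n=4$ and $d=2$.} Now $E_2(1,\tau-a)=2-(a-\frac12)_+^6$. With the same $\lambda$ we have $\lambda\leq12$ and
\[
\gamma_4\leq\int_0^1(1-a)^2\big(2+4a(1-a)\big)\,\mathrm{d}a=\frac{13}{15}.
\]
The argument of Case 1 gives
\[
\int_0^2wD\geq\Big(K-\frac{12}{7\cdot2^7}+\frac4{15}\Big)\mu'>K\mu'.
\]

\medskip
\noindent\textit{Case 3: $n=3$ and $d=2$.} Here $K=15/2$ and $\tau=2$, so $E_2(1,\tau-a)=2-a^5$ and $E_2(k,\tau)=2k^5$. Take the constant function $\lambda=4$. For $z=1+b\in[1,2]$,
\[
w_\lambda(z)=1-b^4\leq(1-b)(1+b)^2=w(z).
\]
On $[0,1]$ we have $w-w_\lambda=z^3(1-z)$. By \eqref{e:windows} with $a=0$,
\[
\int_0^1z^3(1-z)D(z)\,\mathrm{d}z=\int_0^1\!\int_0^kz^3D(z)\,\mathrm{d}z\,\mathrm{d}k\geq\mu'\int_0^12k^5\,\mathrm{d}k=\frac{\mu'}3.
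\]
Together with \eqref{e:mixture}, this gives
\[
\int_0^2wD\geq\Big(\frac{22}3+\frac13\Big)\mu'=\frac{23}3\,\mu'>K\mu'.\qedhere
\]
\end{proof}

\begin{remark}\label{r:final}
Sections \ref{s:D} and \ref{s:charp} apply in every codimension. However, the relative saving in \eqref{e:monotone} is multiplied by $i/(i+a)$, and the degrees of $\overline S$ go up to $r(p-1)$. When all equations have order two, Theorem \ref{t:compare} saves only $2\mu'$, which does not in general make up for this loss once $r\geq3$. For that case one would like a version of Proposition \ref{p:transfer} for pole orders $k\geq p$, which we do not have.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BR} D.~A. Buchsbaum and D.~S. Rim, A generalized Koszul complex. II. Depth and multiplicity, \emph{Trans. Amer. Math. Soc.} 111 (1964).

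\bibitem{Cutkosky} S.~D. Cutkosky, Multiplicities associated to graded families of ideals, \emph{Algebra Number Theory} 7 (2013).

\bibitem{Durfee} A.~H. Durfee, The signature of smoothings of complex surface singularities, \emph{Math. Ann.} 232 (1978).

\bibitem{Enokizono} M.~Enokizono, Durfee-type inequality for complete intersection surface singularities, arXiv:1805.04999.

\bibitem{Gaffney} T.~Gaffney, Multiplicities and equisingularity of ICIS germs, \emph{Invent. Math.} 123 (1996).

\bibitem{HR} M.~Hochster and J.~L. Roberts, Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay, \emph{Adv. Math.} 13 (1974).

\bibitem{KK} M.~Kashiwara and T.~Kawai, On holonomic systems of microdifferential equations. III. Systems with regular singularities, \emph{Publ. Res. Inst. Math. Sci.} 17 (1981), 813--979.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

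\bibitem{KN1} D.~Kerner and A.~N\'emethi, A counterexample to Durfee's conjecture, arXiv:1109.4869.

\bibitem{KN2} D.~Kerner and A.~N\'emethi, The `corrected Durfee's inequality' for homogeneous complete intersections, arXiv:1111.1411.

\bibitem{KN3} D.~Kerner and A.~N\'emethi, Durfee-type bound for some non-degenerate complete intersection singularities, arXiv:1405.7494.

\bibitem{KoN} J.~Koll\'ar and A.~N\'emethi, Durfee's conjecture on the signature of smoothings of surface singularities, with an appendix by T.~de Fernex, arXiv:1411.1039.

\bibitem{Looijenga} E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge University Press, 1984.

\bibitem{RS} D.~Rees and R.~Y. Sharp, On a theorem of B.~Teissier on multiplicities of ideals in local rings, \emph{J. London Math. Soc.} (2) 18 (1978).

\bibitem{YZ} S.~S.-T. Yau and L.~Zhang, An upper estimate of integral points in real simplices with an application to singularity theory, \emph{Math. Res. Lett.} 13 (2006).

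\bibitem{GY} The generalized Yau geometric conjecture in higher dimensions, preprint (2026), arXiv:2612.21717.

\end{thebibliography}
\end{document}
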